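\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[The nonlocal small perturbation theorem]{A local proof of the nonlocal small perturbation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Yu proved that small viscosity solutions of the nonlocal equation $F(D^\sigma u)=0$ are $C^{\sigma+\alpha}$. We give a short proof, by showing that the Riesz potential of $u$ is a viscosity solution of a second order uniformly elliptic equation. No regularity theory for nonlocal equations is used, and all values of $n$, $\sigma$ and $\alpha$ are treated at once. The only non-elementary input is the classical Krylov--Safonov estimate.
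\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ and $\sigma\in(0,2)$, and let $S^n$ be the space of symmetric $n\times n$ matrices. Write $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$. The $\sigma$-order Hessian of $u$ is
\[
D^\sigma u(x)=\int_{\R^n}\delta u(x,y)\,J(y)\,dy,
\qquad J(y)=\frac{y\otimes y}{|y|^{n+\sigma+2}}\ge0 .
\]
We consider functions $u:\R^n\to\R$ that are continuous in $B_1$ and satisfy
\[
\|u\|_*:=\|u\|_{L^\infty(B_1)}+\int_{\R^n}\frac{|u(y)|}{1+|y|^{n+\sigma}}\,dy<\infty .
\]
Viscosity solutions of $F(D^\sigma u)=0$ in $B_1$ are defined as in \cite{CS}. That is, if a $C^2$ function $\phi$ touches $u$ from above at $x\in B_1$ in a neighborhood $U$ of $x$, and $\tilde\phi$ equals $\phi$ in $U$ and $u$ elsewhere, then $F(D^\sigma\tilde\phi(x))\ge0$. The opposite inequality holds for touching from below.

We assume that $F\in C^1(S^n)$, that $DF$ has modulus of continuity $\omega$, and that
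\begin{equation}\label{hyp}
F(0)=0,\qquad 0\le DF\le\Lambda I,\qquad \tr DF\ge\lambda>0 .
\end{equation}
The last two conditions hold in particular if $F$ is uniformly elliptic with constants $\lambda,\Lambda$. The following statement therefore contains the main theorem of Yu \cite[Theorem 1.2]{Yu}.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$ be such that $\sigma+\alpha$ is not an integer. There are $\kappa>0$ and $C<\infty$, depending only on $n,\sigma,\alpha,\lambda,\Lambda,\omega$, such that every viscosity solution of $F(D^\sigma u)=0$ in $B_1$ with $\|u\|_*\le\kappa$ satisfies
\[
\|u\|_{C^{\sigma+\alpha}(B_{1/2})}\le C\|u\|_* .
\]
\end{theorem}

Here $C^{\sigma+\alpha}=C^{\nu,\beta}$, where $\nu=\lfloor\sigma+\alpha\rfloor$ and $\beta=\sigma+\alpha-\nu\in(0,1)$.

\subsection*{Previous work}
The second order version of the theorem is due to Savin \cite{Sa}. Armstrong, Silvestre and Smart \cite{ASS} adapted it to $C^1$ operators.

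The only proof of the nonlocal theorem that we know of is Yu's. It starts from the nonlocal $C^{1,\alpha}$ estimate of Caffarelli and Silvestre \cite{CS}. It improves the exponent by a Liouville theorem and the blow-up method of Serra \cite{Se}, with separate arguments for $\nu\le1$ and $\nu=2$. To get past the exponent $2$, it differentiates the equation, applies nonlocal Schauder estimates with variable coefficients, and blows up again.

The relation between $D^\sigma u$ and the Hessian of the Riesz potential of $u$ is due to Guillen and Schwab \cite{GS}. They combined it with inf-convolutions to prove an Aleksandrov--Bakelman--Pucci estimate. Kitano \cite{Ki} used it to derive $W^{\sigma,p}$ estimates from second order $W^{2,p}$ estimates. His equations are concave, which lets him approximate by classical solutions.

\subsection*{What is new}
We show that the Riesz potential turns \emph{viscosity} solutions of $F(D^\sigma u)=0$ into viscosity solutions of a second order equation, with no error term, for every continuous nondecreasing $F$ (Proposition~\ref{transfer}). This needs neither concavity nor any regularity of $u$ beyond continuity. To our knowledge, this statement and the resulting proof of Theorem~\ref{main} are new. The proof has three steps.
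\begin{enumerate}
\item The potential $P$ of $u$ solves a uniformly elliptic equation $G(D^2P)=0$ (Section~\ref{sec:potential}).
\item Since $P$ is small, it has $C^{2,\alpha}$ expansions. This is Savin's argument, which we give in full (Section~\ref{sec:local}).
\item Recovering $u$ from $P$ costs $2-\sigma$ derivatives (Section~\ref{sec:back}).
\end{enumerate}
The values of $u$ outside $B_1$ are absorbed into $P$ before any rescaling, so no tails have to be controlled in the iteration. The nonlocal $C^{1,\alpha}$ and Schauder estimates, the Liouville theorem, the bootstrap and the case distinction are all unnecessary. The weaker ellipticity condition \eqref{hyp}, taken from \cite{GS}, comes at no cost. The reduction also gives partial regularity (Corollary~\ref{partial}), which is named as an open problem in \cite{Yu}.

The proof of Theorem~\ref{main} quotes only interior estimates for harmonic functions and two textbook facts. Both concern viscosity solutions of second order equations $G(D^2P)=0$ in $B_1$, where $G(0)=0$ and $aI\le DG\le bI$ with $a>0$.
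\begin{itemize}
\item \emph{Krylov--Safonov estimate} \cite[Proposition 4.10]{CC}. Solutions with $|P|\le1$ satisfy a H\"older bound on each compact subset of $B_1$, depending only on that subset and on $n,a,b$.
\item \emph{Stability} \cite[Proposition 2.9]{CC}. If the operators and the solutions converge locally uniformly, then the limit function solves the limit equation.
\end{itemize}

\section{The potential solves a second order equation}\label{sec:potential}

Define a kernel $K$ and a linear map $T:S^n\to S^n$ by
\[
K(y)=\int_{|y|}^3t^{1-n-\sigma}\,dt,
\qquad
TM=\frac{2}{n+\sigma}\Big(M+\frac{\tr M}{\sigma}\,I\Big).
\]
Up to additive and multiplicative constants, $K$ is the Riesz kernel $|y|^{2-n-\sigma}$, or $\log|y|$ if $n=\sigma=1$. It is even, locally integrable, nonnegative in $B_3$, and grows at most linearly. The map $T$ is self-adjoint and preserves the order of matrices. For $y\ne0$, differentiating $\nabla K=-y|y|^{-n-\sigma}$ gives
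\begin{equation}\label{kernel}
D^2K=(n+\sigma)J-|y|^{-n-\sigma}I,\qquad
\Delta K=\sigma|y|^{-n-\sigma},\qquad
T(D^2K)=2J .
\end{equation}
We need the identity of Guillen and Schwab under a hypothesis at a single point.

\begin{lemma}\label{point}
Let $w\in C_c(\R^n)$, and let $x$ be a point where $\delta w(x,y)=O(|y|^2)$ as $y\to0$. Put $M=\frac12\int\delta w(x,y)D^2K(y)\,dy$. Then $D^\sigma w(x)=TM$, and for every unit vector $e$,
\[
\lim_{s\downarrow0}s^{-2}\,\delta(K*w)(x,se)=e\cdot Me .
\]
\end{lemma}

\begin{proof}
Since $|\delta w(x,y)|\le C\min(|y|^2,1)$, the integral defining $M$ converges absolutely. By \eqref{kernel}, $D^\sigma w(x)=TM$.

Let $h=se$. The function $\delta K(\cdot,h)$ is even. It is integrable, because
\begin{equation}\label{decay}
|\delta K(y,h)|\le Cs^2|y|^{-n-\sigma}\qquad\text{for }|y|\ge2s .
\end{equation}
Its integral is zero. Indeed, $k=K-K(\cdot-h)$ is $O(|y|^{1-n-\sigma})$ at infinity, so $\int_{B_R}\delta K(y,h)\,dy=\int_{B_R(h)}k-\int_{B_R}k=O(R^{-\sigma})$. Hence
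\[
\delta(K*w)(x,h)=\int\delta K(y,h)\,w(x-y)\,dy
=\frac12\int\delta K(y,h)\,\delta w(x,y)\,dy .
\]
Divide by $s^2$ and let $s\to0$. The region $|y|<2s$ contributes at most $C\int_{B_{3s}}|K|$, which tends to $0$. The rest tends to $e\cdot Me$ by \eqref{decay} and dominated convergence.
\end{proof}

We now define the potential of $u$. Fix $\eta\in C_c(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{7/8}$. Write $u=v+g$, where $v=\eta u\in C_c(B_1)$. In $B_{3/4}$, set
\[
P=K*v+H,\qquad
H(x)=\int\big[K(x-y)-K(y)+x\cdot\nabla K(y)\big]\,g(y)\,dy .
\]
The bracket and its $x$-gradient vanish at $x=0$. For $|x|\le3/4$ and $|y|\ge7/8$, its $x$-derivatives of orders two and three are bounded by $C|y|^{-n-\sigma}$. Since $g=0$ in $B_{7/8}$, the integral converges, may be differentiated three times, and
\begin{equation}\label{size}
\|H\|_{C^3(B_{3/4})}+\|P\|_{L^\infty(B_{3/4})}\le C\|u\|_* .
\end{equation}
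By \eqref{kernel}, we also have
\begin{equation}\label{tail}
T(D^2H(x))=2\int J(x-y)\,g(y)\,dy=D^\sigma g(x)\qquad\text{for }x\in B_{3/4}.
\end{equation}

\begin{proposition}\label{transfer}
Let $F:S^n\to\R$ be continuous and nondecreasing, and put $G=F\circ T$. If $u$ is a viscosity solution of $F(D^\sigma u)=0$ in $B_1$, then $P$ is a viscosity solution of $G(D^2P)=0$ in $B_{3/4}$.
\end{proposition}

The difficulty is that a test function touching $P$ does not obviously give one touching $u$. We replace $v$ by a semiconvex approximation $w$, and add a small multiple of $w$ to its potential. When a sum of two semiconvex functions is touched from above by a paraboloid, so is each summand.

\begin{proof}
It suffices to show that $P$ is a subsolution, since we can then apply the result to $-u$ and $M\mapsto-F(-M)$. Let $\phi\in C^2$, and let $P-\phi$ have a strict local maximum at $x_0\in B_{3/4}$. We must show that $G(D^2\phi(x_0))\ge0$.

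\emph{Step 1: regularization.} For small $\eps>0$, consider the sup-convolution \cite{JLS}
\[
w(z)=\max_{\zeta\in\R^n}\big\{v(\zeta)-|z-\zeta|^2/\eps\big\},
\]
and let $z^*$ denote a maximizing $\zeta$. The function $w$ is continuous, since $w+|z|^2/\eps$ is convex. Also $v(z)\le w(z)\le v(z^*)$ and $|z-z^*|^2\le2\eps\|v\|_\infty$. Thus $w\in C_c(B_1)$ for small $\eps$, and $w\to v$ uniformly as $\eps\to0$.

Taking $\zeta=z^*$ and $\zeta=z^*+h$ in the definition of $w(z+h)$ gives, with $p=2(z^*-z)/\eps$,
\begin{align}
w(z+h)-w(z)&\ge p\cdot h-|h|^2/\eps,\label{below}\\
w(z+h)-w(z)&\ge v(z^*+h)-v(z^*).\label{shift}
\end{align}
For $z,h\in B_1$ we have $\delta(K*w)(z,h)=\int_{B_3}K(y)\,\delta w(z-y,h)\,dy$, and $K\ge0$ in $B_3$. So \eqref{below} yields
\begin{equation}\label{semiconvex}
\delta w(z,h)\ge-2|h|^2/\eps,\qquad \delta(K*w)(z,h)\ge-C|h|^2/\eps .
\end{equation}

\emph{Step 2: a contact point.} As $\eps\to0$, the function $K*w+\eps^2w+H-\phi$ tends to $P-\phi$ uniformly near $x_0$. It therefore has a local maximum at a point $x=x_\eps$, with $x\to x_0$ and hence $x^*\to x_0$. Fix $\eps$ so small that $x,x^*\in B_{3/4}$. For small $h$,
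\begin{equation}\label{max}
\delta(K*w)(x,h)+\eps^2\,\delta w(x,h)\le\delta(\phi-H)(x,h).
\end{equation}
By \eqref{semiconvex} and \eqref{max}, $\delta w(x,h)=O(|h|^2)$, with a constant depending on $\eps$. So Lemma~\ref{point} applies at $x$. Put $h=se$ in \eqref{max}, use $\eps^2\delta w(x,h)\ge-2\eps s^2$, divide by $s^2$ and let $s\to0$. We obtain
\begin{equation}\label{hessian}
D^\sigma w(x)=TM\qquad\text{with}\qquad M\le D^2\phi(x)-D^2H(x)+2\eps I .
\end{equation}

\emph{Step 3: the equation for $u$.} Near $x^*$ we have $u=v$. Use \eqref{shift}, and then \eqref{below} with $-h$ in place of $h$, both at $z=x$. For some $L$ and all small $h\ne0$, this gives
\[
u(x^*+h)-u(x^*)\le\delta w(x,h)-\big(w(x-h)-w(x)\big)<p\cdot h+L|h|^2 .
\]
Thus a paraboloid touches $u$ from above at $x^*$. For every small $\rho>0$, the definition of viscosity solution gives
\[
F\Big(2L\int_{|y|<\rho}|y|^2J(y)\,dy+\int_{|y|\ge\rho}\delta u(x^*,y)\,J(y)\,dy\Big)\ge0 .
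\]
By \eqref{shift}, $\delta u(x^*,y)\le\delta w(x,y)+\delta g(x^*,y)$ for all $y$. Since $J\ge0$ and $F$ is nondecreasing, we may insert this bound. Letting $\rho\to0$ gives $F(D^\sigma w(x)+D^\sigma g(x^*))\ge0$. By \eqref{tail} and \eqref{hessian},
\[
G\big(D^2\phi(x)+D^2H(x^*)-D^2H(x)+2\eps I\big)\ge0 .
\]
Letting $\eps\to0$, we conclude that $G(D^2\phi(x_0))\ge0$.
\end{proof}

\section{Small solutions of second order equations}\label{sec:local}

This section is Savin's argument \cite{Sa}, in the form given in \cite[Section 4]{ASS}. Fix $0<a\le b$, a modulus of continuity $\omega_0$, and $\alpha\in(0,1)$. Let $\mathcal G$ be the class of $G\in C^1(S^n)$ such that $G(0)=0$, $aI\le DG\le bI$, and $DG$ has modulus $\omega_0$. A \emph{quadratic} is a polynomial $q$ of degree at most two, and $\|q\|$ is the sum of the absolute values of its coefficients.

\begin{lemma}\label{local}
There are $\kappa_0>0$ and $C$, depending only on $n,a,b,\omega_0,\alpha$, with the following property. Let $G\in\mathcal G$, and let $P$ be a viscosity solution of $G(D^2P)=0$ in $B_1$ with $|P|\le\mu$, where $0<\mu\le\kappa_0$. Then there is a quadratic $q$ with $\|q\|\le C\mu$ and $|P(x)-q(x)|\le C\mu|x|^{2+\alpha}$ in $B_1$.
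\end{lemma}

\begin{proof}
Suppose that $|f|\le1$ and $\tr(AD^2f)=0$ in $B_1$, for a constant matrix $A$ with $aI\le A\le bI$. Then $f$ is harmonic after a linear change of variables. So its second order Taylor polynomial $Q$ at $0$ satisfies $\|Q\|\le C_0$ and $|f-Q|\le C_0|x|^3$ in $B_{1/2}$, with $C_0=C_0(n,a,b)$. Fix $r\in(0,1/2)$ with $C_0r^3\le\frac12r^{2+\alpha}$.

We claim that, if $\kappa_0$ is small enough, there is always a quadratic $q_0$ with
\begin{equation}\label{step}
G(D^2q_0)=0,\qquad\|q_0\|\le(C_0+1)\mu,\qquad|P-q_0|\le r^{2+\alpha}\mu\ \text{ in }B_r .
\end{equation}
Otherwise there are counterexamples $G_k,P_k,\mu_k$ with $\mu_k\to0$. The function $P_k/\mu_k$ solves the equation with operator $\tilde G_k(M)=G_k(\mu_kM)/\mu_k$. This operator has ellipticity constants $a,b$, and
\[
|\tilde G_k(M)-\tr(DG_k(0)M)|\le\omega_0(\mu_k|M|)\,|M| .
\]
Along a subsequence, $DG_k(0)\to A$ and, by the Krylov--Safonov estimate, $P_k/\mu_k\to f$ locally uniformly. By stability, $\tr(AD^2f)=0$. Let $Q$ be as above. Then $\tilde G_k(D^2Q)\to0$, so by ellipticity there are $t_k\to0$ with $\tilde G_k(D^2Q+2t_kI)=0$. For large $k$, the quadratic $\mu_k(Q+t_k|x|^2)$ satisfies \eqref{step}. This contradiction proves the claim.

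The function $r^{-2}(P-q_0)(rx)$ is bounded by $r^\alpha\mu$ in $B_1$. It solves the equation with operator $G(\cdot+D^2q_0)$, which again belongs to $\mathcal G$. We can therefore iterate \eqref{step}, and obtain quadratics $q_j$ with $\|q_j\|\le(C_0+1)r^{j\alpha}\mu$ and
\[
\Big|P(x)-\sum_{j<m}r^{2j}q_j(r^{-j}x)\Big|\le r^{m(2+\alpha)}\mu
\qquad\text{for }|x|<r^m,\ m\ge0 .
\]
Put $q(x)=\sum_{j\ge0}r^{2j}q_j(r^{-j}x)$, so that $\|q\|\le C\mu$. For $|x|<r^m$ and $j\ge m$, the $j$th term is bounded by $r^{2m}\|q_j\|$. Hence $|P-q|\le Cr^{m(2+\alpha)}\mu$ in $B_{r^m}$ for every $m\ge0$, which proves the lemma.
\end{proof}

\section{From the potential back to the solution}\label{sec:back}

The last step is linear. It is the classical Littlewood--Paley argument for H\"older spaces.

\begin{lemma}\label{invert}
Let $\alpha\in(0,1)$ with $\sigma+\alpha$ not an integer, let $\rho>0$, and let $B\subset B_1$ be a ball. Let $v\in C_c(B_1)$ satisfy $|v|\le N$, and put $V=K*v$. Suppose that for every $x\in B$ there is a quadratic $q_x$ with $\|q_x\|\le N$ and
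\begin{equation}\label{expansion}
|V(x+y)-q_x(y)|\le N|y|^{2+\alpha}\qquad\text{for }|y|<\rho .
\end{equation}
Then $\|v\|_{C^{\sigma+\alpha}(B)}\le CN$, where $C=C(n,\sigma,\alpha,\rho)$.
\end{lemma}

\begin{proof}
Since $|V(z)|\le CN(1+|z|)$, the bound \eqref{expansion} holds for all $y\in\R^n$ with $CN$ in place of $N$.

For $w\in C_c^\infty(\R^n)$, Lemma~\ref{point} and \eqref{kernel} give $\Delta(K*w)=\frac\sigma2\int\delta w(\cdot,y)|y|^{-n-\sigma}dy$. Taking Fourier transforms, we recover the usual formula
\[
\widehat K(\xi)=c|\xi|^{\sigma-2}\quad\text{in }\R^n\setminus\{0\},
\qquad c=\sigma\int\frac{1-\cos y_1}{|y|^{n+\sigma}}\,dy>0 .
\]
For a Schwartz function $\chi$, write $\chi_r=r^{-n}\chi(\cdot/r)$. Choose $\chi$ with $\widehat\chi\in C_c^\infty$ and $\widehat\chi=1$ near $0$. Define $\theta$ by
\[
\widehat\theta(\xi)=c^{-1}|\xi|^{2-\sigma}\big(\widehat\chi(\xi)-\widehat\chi(2\xi)\big).
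\]
Then $\widehat\theta\in C_c^\infty(\R^n\setminus\{0\})$. So $\theta$ and its derivatives are Schwartz functions orthogonal to all polynomials, and $\chi_r-\chi_{2r}=r^{\sigma-2}\,\theta_r*K$. Since $\chi_r*v\to v$ uniformly as $r\to0$,
\[
v=\sum_{j\ge0}v_j,\qquad v_0=\chi*v,\qquad
v_j=r^{\sigma-2}\,\theta_r*V\quad\text{with }r=2^{-j},\ j\ge1 .
\]
For $x\in B$, $j\ge1$ and $0\le k\le3$, orthogonality and \eqref{expansion} give
\[
|D^kv_j(x)|
=r^{\sigma-2-k}\Big|\int D^k\theta(y)\,\big[V(x-ry)-q_x(-ry)\big]\,dy\Big|
\le CN\,2^{-j(\sigma+\alpha-k)} .
\]
The final bound also holds for $j=0$, because $|v|\le N$. Summing in $j$ for $k\le\nu$ gives $\|v\|_{C^\nu(B)}\le CN$. The cases $k=\nu$ and $k=\nu+1$ give, for $x,x'\in B$,
\[
|D^\nu v(x)-D^\nu v(x')|
\le CN\sum_{j\ge0}2^{-j\beta}\min\big(1,2^j|x-x'|\big)
\le CN|x-x'|^\beta ,
\]
since $0<\beta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
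We may assume that $\|u\|_*>0$. Let $v,H,P$ be as in Section~\ref{sec:potential}, and let $G=F\circ T$. Then $G(0)=0$ and $DG(M)=T(DF(TM))$, so \eqref{hyp} gives
\[
\frac{2\lambda}{\sigma(n+\sigma)}\,I\le DG\le\frac{2\Lambda}{\sigma}\,I .
\]
Thus $G\in\mathcal G$, with $a,b,\omega_0$ depending only on $n,\sigma,\lambda,\Lambda,\omega$.

Fix $x\in B_{1/2}$. By Proposition~\ref{transfer}, the function $\tilde P(y)=16P(x+y/4)$ solves $G(D^2\tilde P)=0$ in $B_1$. By \eqref{size}, $|\tilde P|\le C\|u\|_*$. If $\kappa$ is small enough, Lemma~\ref{local} applies. It gives a quadratic $q$ with $\|q\|\le C\|u\|_*$ and
\[
|P(x+y)-q(y)|\le C\|u\|_*\,|y|^{2+\alpha}\qquad\text{for }|y|<1/4 .
\]
By \eqref{size} and Taylor's formula, $H$ has an expansion of the same kind at $x$. Hence so does $K*v=P-H$. Lemma~\ref{invert} now gives $\|v\|_{C^{\sigma+\alpha}(B_{1/2})}\le C\|u\|_*$. Since $v=u$ in $B_{1/2}$, the proof is complete.
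\end{proof}

\section{A consequence: partial regularity}

Proposition~\ref{transfer} does not use smallness, so other second order results can be transferred in the same way. Here is one example.

\begin{corollary}\label{partial}
Let $F$ be as in Theorem~\ref{main}, and let $u$ be any viscosity solution of $F(D^\sigma u)=0$ in $B_1$ with $\|u\|_*<\infty$. There are $\eps_0=\eps_0(n,\sigma,\lambda,\Lambda)>0$ and a closed set $\Sigma$ of Hausdorff dimension at most $n-\eps_0$ such that $u\in C^{\sigma+\alpha}_{\mathrm{loc}}(B_{3/4}\setminus\Sigma)$ for every $\alpha\in(0,1)$ with $\sigma+\alpha$ not an integer.
\end{corollary}

\begin{proof}
We use \cite[Theorem 1]{ASS}: if $aI\le DG\le bI$ and $DG$ is uniformly continuous, then a viscosity solution of $G(D^2P)=0$ is locally $C^{2,\alpha}$, for every $\alpha\in(0,1)$, outside a closed set $\Sigma$ of Hausdorff dimension at most $n-\eps_0(n,a,b)$. By Proposition~\ref{transfer}, this applies to the potential $P$ of $u$ in $B_{3/4}$. Thus $K*v=P-H$ is locally $C^{2,\alpha}$ in $B_{3/4}\setminus\Sigma$. Now apply Lemma~\ref{invert} on each ball compactly contained in that set.
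\end{proof}

\begin{thebibliography}{ASS}

\bibitem[ASS]{ASS}
S.~N. Armstrong, L.~Silvestre and C.~K. Smart,
\emph{Partial regularity of solutions of fully nonlinear, uniformly elliptic equations},
Comm. Pure Appl. Math. \textbf{65} (2012), 1169--1184. arXiv:1103.3677.

\bibitem[CC]{CC}
L.~Caffarelli and X.~Cabr\'e,
\emph{Fully Nonlinear Elliptic Equations},
Amer. Math. Soc. Colloq. Publ. \textbf{43}, 1995.

\bibitem[CS]{CS}
L.~Caffarelli and L.~Silvestre,
\emph{Regularity theory for fully nonlinear integro-differential equations},
Comm. Pure Appl. Math. \textbf{62} (2009), 597--638. arXiv:0709.4681.

\bibitem[GS]{GS}
N.~Guillen and R.~W. Schwab,
\emph{Aleksandrov--Bakelman--Pucci type estimates for integro-differential equations},
Arch. Ration. Mech. Anal. \textbf{206} (2012), 111--157. arXiv:1101.0279.

\bibitem[JLS]{JLS}
R.~Jensen, P.-L. Lions and P.~E. Souganidis,
\emph{A uniqueness result for viscosity solutions of second order fully nonlinear partial differential equations},
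Proc. Amer. Math. Soc. \textbf{102} (1988), 975--978.

\bibitem[Ki]{Ki}
S.~Kitano,
\emph{$W^{\sigma,p}$ a priori estimates for fully nonlinear integro-differential equations},
arXiv:2207.06728 (2022).

\bibitem[Sa]{Sa}
O.~Savin,
\emph{Small perturbation solutions for elliptic equations},
Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem[Se]{Se}
J.~Serra,
\emph{$C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels},
Calc. Var. Partial Differential Equations \textbf{54} (2015), 3571--3601. arXiv:1405.0930.

\bibitem[Yu]{Yu}
H.~Yu,
\emph{Small perturbation solutions for nonlocal elliptic equations},
arXiv:1609.01375 (2016).

\end{thebibliography}

\end{document}
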